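\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bM}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator*{\Argmin}{Argmin}
\DeclareMathOperator{\diam}{diam}
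\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\cof}{cof}
\newcommand{\PROOF}{\noindent{\bfseries Proof:} }
\newcommand{\QED}{\mbox{}\hfill\rule{5pt}{5pt}\medskip\par}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Generic well-posedness in finite-strain inelasticity]{Generic well-posedness of evolutions driven by marginal functionals in finite-strain inelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study quasistatic evolutions at finite strain in which the deformation minimizes a polyconvex energy and an internal variable obeys a local viscous flow rule. We use neither a gradient regularization nor a chain rule. Our main result is that the Cauchy problem is globally well posed for a dense $G_\delta$ set of loadings: it has exactly one solution, and every sequence of approximate solutions converges to it. The result covers multiplicative viscoplasticity with a saturating flow rule, energies that blow up under total compression, and non-associative flow. For finite-valued energies of polynomial growth and flow rules of Perzyna type, we also obtain global solutions for generic smooth body forces.
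\end{abstract}

\maketitle

\section{Introduction}

In this paper we are concerned with the Cauchy problem for the \emph{quasistatic system}
\begin{subequations}\label{sys}
\begin{align}
&\dot z(t,x)=G(\nabla\phi(t,x),z(t,x)) &&\text{for a.a. }(t,x)\in(0,T)\times\Omega,\label{flow}\\
&\phi(t)\in\Argmin_{\tilde\phi\in\cF}\Big\{\int_\Omega W(\nabla\tilde\phi,z(t))\dd x-\langle\ell(t),\tilde\phi\rangle\Big\}&&\text{for a.a. }t\in(0,T).\label{min}
\end{align}
\end{subequations}
Here, $\phi$ is the deformation of a body $\Omega\subset\R^d$, $\cF$ is the set of admissible deformations, and $z$ is an internal variable. The stored energy density $W$ is polyconvex, and $\ell$ is the external loading. The prototype of \eqref{flow} is the flow rule of a generalized standard material with dissipation density $\psi$,
\begin{equation}\label{gsm}
\partial_v\psi(z,\dot z)+\rD_zW(\nabla\phi,z)\ni0,\qquad\text{i.e.}\quad G(F,z)=\rD_\xi\psi^*(z,-\rD_zW(F,z)).
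\end{equation}
Then \eqref{sys} is a \emph{doubly nonlinear evolution equation} driven by a \emph{marginal functional}, namely the minimal value in \eqref{min}. An existence theory for such equations, going beyond the convex setting of \cite{CV}, was built by Mielke, Rossi and Savar\'e \cite{MRS13}; see \cite{MR,PRS} for recent developments. Our aim is a \emph{well-posedness} theory for \eqref{sys} in situations where the hypotheses of \cite{MRS13} fail. There are three issues.
\begin{enumerate}[\bf 1.]
\item \textbf{\emph{Compactness.}} The abstract theory requires compact energy sublevels. In \cite[Thm.\,5.1]{MRS13} they are produced by adding $\frac1q\int_\Omega|\nabla z|^q\dd x$, $q>d$, to the energy. The classical models of mechanics contain no such term. The main one is plasticity, where
\begin{equation}\label{mult}
z=P\in\SL(d),\qquad W(F,P)=W_{\rm el}(FP^{-1}),
\end{equation}
and where the incremental problems can develop microstructure \cite{OR,CHM}. The published global existence results that we know of rely on derivatives of $P$ \cite{MaM,MRS18,KZ}, or on the constraint that $P$ is a gradient \cite{Ste}. For a rate-dependent model with grain boundary relaxation, Neff \cite{Neff} proved existence and uniqueness locally in time.
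\item \textbf{\emph{The chain rule.}} Minimizers in \eqref{min} need not be unique. Approximate solutions may switch rapidly among them, so that their limit only solves an averaged flow rule. In \cite{MRS13} the average is removed by a chain rule. For quadratic dissipation, this uses the bound $|\rD_zW|\le C(W+C)^{1/2}$, which \eqref{mult} violates; compare the solutions defined by an energy-dissipation inequality in \cite{MRS18}. The argument also needs the structure \eqref{gsm}, which non-associative flow rules lack; compare the measure-valued solutions in \cite{SV}.
\item \textbf{\emph{Uniqueness.}} Neither \cite{MRS13} nor \cite{MRS18} gives uniqueness, and it cannot hold for all loadings, since elastic bodies buckle.
\end{enumerate}

Our main result, Theorem \ref{th:main}, overcomes all three obstructions for \emph{generic} loadings. For a dense $G_\delta$ set of $\ell\in C^0([0,T];W^{1,p}(\Omega;\R^d)^*)$, system \eqref{sys} has exactly one global solution. This solution depends continuously on the data, and it is the limit of every sequence of approximate solutions. No structure such as \eqref{gsm} is assumed. The theorem applies to \eqref{mult} with a frame-indifferent energy that blows up as $\det F\downarrow0$, with injective deformations, and with neither hardening nor regularization. The same proof gives generic uniqueness for gradient models of the type treated in \cite{MRS13}, with quadratic dissipation (Theorem \ref{th:grad}). We know of no earlier global well-posedness result for large data in this class of problems.

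Generic elements of $(W^{1,p})^*$ are rough, and for \eqref{mult} Theorem \ref{th:main} needs a saturating flow rule or a bound on the strain. Theorem \ref{th:smooth} is complementary. For finite-valued energies it gives existence for generic \emph{smooth} body forces, and it allows flow rates as large as the energy density, as in Perzyna's law. We do not prove existence for every prescribed loading. Nor do we treat a non-saturating flow rule together with both unbounded strains and a singular energy in \eqref{mult}.

Let us describe the main idea. The stability of \eqref{sys} is governed by a norm of $z$ weighted with the energy density. This weight is merely integrable and has no regularity in time, which defeats Gronwall's lemma. We therefore change the loading slightly, so that the exact solution has a deformation which is \emph{piecewise constant in time} and minimizes the energy with a quadratic margin. The weight is then frozen on each time step, and this particular solution turns out to be stable. Baire's theorem does the rest.

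Several ingredients are classical. Producing strongly exposed minimizers by small perturbations is the principle behind \cite{Steg,BP}. For generic well-posedness of differential equations see \cite{LY}, and for unique solvability with a dense set of forces see \cite{Fur}. Our estimates are of relative energy type \cite{Daf}, and strong convergence is extracted from strict convexity as in \cite{EG}. In Theorem \ref{th:smooth} we propagate a measure of oscillation, an idea from fluid mechanics \cite{Lions,BJ}, and we select a good length scale in the spirit of \cite{Dor}.

The \textbf{plan of the paper} is as follows. Section \ref{s:main} contains the assumptions and the main results. In Section \ref{s:appl} we apply them to viscoplasticity. The proofs of the results of Section \ref{s:main} are given in Section \ref{s:proofs}.

\head{Basic set-up and notation.} Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $p>d$, and $X=W^{1,p}(\Omega;\R^d)$, with norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. We write $\bM F=(\bM_1F,\dots,\bM_dF)\in\R^{\mu_d}$, where $\bM_sF$ collects the minors of order $s$ of $F\in\R^{d\times d}$. We set
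\[
[F]=1+|F|,\qquad w(F)=(1+|F|^2)^{p/2},\qquad \varrho(F,A)=(1+|F|+|A|)^{p-2}|F-A|^2 .
\]
Then $\varrho(F,A)\ge\max\{|F-A|^2,|F-A|^p\}$, and we have the elementary inequalities
\begin{gather}
\varrho(F,F')\le C\big(\varrho(F,A)+\varrho(F',A)\big),\qquad (1+|F|+|A|)^p\le 9\varrho(F,A)\ \text{ if }|F|\ge2[A],\label{rho}\\
w(F)-w(A)-\rD w(A):(F-A)\ge c_p\,\varrho(F,A).\label{wconv}
\end{gather}
The letters $c,C$ denote positive constants that may change from line to line.

\section{Main results}\label{s:main}

\subsection{Assumptions}
The internal variable takes values in a compact set $Z\subset\R^m$. We fix an exponent
\[
0\le a\le\min\{p/2,\,p-2\},
\]
which balances the strength of the coupling against the growth of the flow rule.

\head{Assumptions on the stored energy.} We suppose that $W$ is strongly polyconvex, in the sense that
\begin{equation}\tag{$\mathrm W_1$}\label{W1}
\begin{gathered}
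W(F,z)=\kappa\,w(F)+W_0(F)+W_1(F,z),\qquad\kappa>0,\\
W_0(F)=\mathbb W_0(\bM F),\qquad W_1(F,z)=\mathbb W_1(\bM F,z).
\end{gathered}
\end{equation}
Here $\mathbb W_0:\R^{\mu_d}\to[0,+\infty]$ is convex and lower semicontinuous. The function $\mathbb W_1:\R^{\mu_d}\times Z\to\R$ is continuous and bounded below, and it is convex and of class $C^2$ in its first argument. No upper bound is imposed on $W_0$, and we set $D_W=\{W_0<+\infty\}$. Writing $(\Xi_1,\dots,\Xi_d)(F,z)=\rD\mathbb W_1(\bM F,z)$ for the derivative in the first argument, we require for all $F$, all $z,z'\in Z$ and $s=1,\dots,d$
\begin{equation}\tag{$\mathrm W_2$}\label{W2}
\begin{gathered}
|\Xi_s(F,z)|\le C[F]^{p-s},\qquad|\Xi_s(F,z)-\Xi_s(F,z')|\le C[F]^{p-s-a}|z-z'|,\\
|\rD_F^2W_1(F,z)-\rD_F^2W_1(F,z')|\le C[F]^{p-2-a}|z-z'|.
\end{gathered}
\end{equation}
It follows that $|W_1(F,z)|\le C[F]^p$ and
\begin{gather}
|\rD_FW_1(F,z)-\rD_FW_1(F,z')|\le C[F]^{p-1-a}|z-z'|,\label{DF}\\
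|W_1(F,z)-W_1(A,z)-W_1(F,z')+W_1(A,z')|\le C(1+|F|+|A|)^{p-1-a}|F-A|\,|z-z'|.\label{mixed}
\end{gather}

\head{Admissible deformations.} We assume that
\begin{equation}\tag{$\mathrm F$}\label{F}
\begin{gathered}
\cF\subset X\text{ is sequentially weakly closed and contains some $\phi$ with }W_0(\nabla\phi)\in L^1(\Omega),\\
\|\phi-\phi'\|\le C\|\nabla\phi-\nabla\phi'\|_{L^p}\quad\text{for all }\phi,\phi'\in\cF.
\end{gathered}
\end{equation}
This covers Dirichlet conditions on a part $\Gamma_{\rm Dir}$ of the boundary with positive measure. It also allows us to add the injectivity condition of Ciarlet and Ne\v cas \cite{CN}.

\head{Assumptions on the flow rule.} The map $G:D_W\times Z\to\R^m$ is continuous, and for all $F,A\in D_W$ and $z,z'\in Z$
\begin{gather}
|G(F,z)|\le C[F]^a,\tag{$\mathrm G_1$}\label{G1}\\
\big(G(F,z)-G(A,z')\big)\cdot(z-z')\le C|z-z'|^2+C[A]^{2a-p}\varrho(F,A).\tag{$\mathrm G_2$}\label{G2}
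\end{gather}
Finally, we are given a set $Z_0\subset Z$ of initial values such that
\begin{equation}\tag{$\mathrm G_3$}\label{G3}
\begin{gathered}
\text{for every }\zeta\in Z_0\text{ and every piecewise constant }F:[0,T]\to D_W,\\
\dot z=G(F(t),z),\ z(0)=\zeta\ \text{ has a solution }z:[0,T]\to Z.
\end{gathered}
\end{equation}
By \eqref{G2} this solution is unique, and it depends continuously on $\zeta$ and on the values of $F$. We fix a measurable initial datum $z_0:\Omega\to Z_0$.

\begin{remark}
The value $a=p/2$ corresponds to the scaling $|\rD_zW|\lesssim W^{1/2}$ with quadratic dissipation of \cite[Sec.\,5]{MRS13}. The value $a=0$ is the endpoint $r=\infty$ of the scale in \cite[Rem.\,5.4]{MRS13}, which is not reached there. It is the one required by \eqref{mult}.
\end{remark}

\subsection{Approximation}
For $\ell\in X^*$, $\phi\in\cF$ and $z\in L^1(\Omega;Z)$ we set
\begin{gather*}
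\cI(\ell,\phi,z)=\int_\Omega W(\nabla\phi,z)\dd x-\langle\ell,\phi\rangle,\qquad \cE(\ell,z)=\min_{\cF}\cI(\ell,\cdot,z),\\
M(\ell,z)=\Argmin_\cF\cI(\ell,\cdot,z),\qquad\Delta(\ell,\phi,z)=\cI(\ell,\phi,z)-\cE(\ell,z).
\end{gather*}
The minimum exists by Corollary \ref{cor:min}. We work in the complete metric space
\[
\cY=C^0([0,T];L^1(\Omega;Z))\times L^p(0,T;X).
\]
Let $\ell\in L^\infty(0,T;X^*)$. Consider $(z,\phi)\in\cY$ with $\dot z\in L^1((0,T)\times\Omega)$, and with $\phi(t)\in\cF$ of finite energy for a.a.\ $t$. Its \emph{error} is
\[
\Err_\ell(z,\phi)=\|z(0)-z_0\|_{L^1(\Omega)}+\|\dot z-G(\nabla\phi,z)\|_{L^1((0,T)\times\Omega)}+\int_0^T\Delta(\ell(t),\phi(t),z(t))\dd t .
\]
For all other pairs we set $\Err_\ell=+\infty$.

\begin{definition}
A \emph{solution} is a pair with $\Err_\ell(z,\phi)=0$, that is, a pair fulfilling \eqref{sys} and $z(0)=z_0$. The Cauchy problem is \emph{well posed} for $\ell$ if it has exactly one solution, and every sequence with $\Err_\ell(z_n,\phi_n)\to0$ converges to this solution in $\cY$.
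\end{definition}

Approximate solutions are provided by the \emph{staggered scheme}. Let $\ell$ be continuous, $\tau=T/N$, $t_k=k\tau$ and $z_\tau(0)=z_0$. For $k=0,\dots,N-1$ we choose
\begin{equation}\label{scheme}
\phi^k\in M(\ell(t_k),z_\tau(t_k)),\qquad\text{and then solve}\quad\dot z_\tau=G(\nabla\phi^k,z_\tau)\ \text{ on }[t_k,t_{k+1}]
\end{equation}
pointwise in $x$, using \eqref{G3}. We set $\phi_\tau=\phi^k$ on $[t_k,t_{k+1})$.

\subsection{Main well-posedness result}

\begin{theorem}[Generic well-posedness]\label{th:main}
Assume \eqref{W1}--\eqref{W2}, \eqref{F} and \eqref{G1}--\eqref{G3}. Then the loadings for which the Cauchy problem for \eqref{sys} is well posed form a dense $G_\delta$ subset of $C^0([0,T];X^*)$. For each such loading $\ell$, with solution $(z,\phi)$, the following hold.
\begin{enumerate}[\rm(1)]
\item Let $(\ell_n)$ be bounded in $L^\infty(0,T;X^*)$ and converge to $\ell$ in $L^1(0,T;X^*)$. Then every sequence with $\Err_{\ell_n}(z_n,\phi_n)\to0$ converges to $(z,\phi)$ in $\cY$.
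\item The whole family $(z_\tau,\phi_\tau)$ converges to $(z,\phi)$ in $\cY$ as $\tau\downarrow0$, whichever minimizers are chosen in \eqref{scheme}.
\end{enumerate}
\end{theorem}

Since the error includes the initial condition, (1) contains continuous dependence on $z_0$.

\begin{remark}
Some loadings must be excluded. Let $W$ and $G$ be frame indifferent, $\cF=\{\phi:\int_\Omega\phi\dd x=0\}$ and $\ell=0$. If $(z,\phi)$ is a solution, so is $(z,Q\phi)$ for every rotation $Q$. On the other hand, the proof shows that for each $\eta>0$ there is an \emph{open} dense set of loadings for which all sufficiently accurate approximate solutions lie within distance $\eta$ of each other.
\end{remark}

The method also applies in the presence of a gradient term. For $Z$ convex and $q>d$, define on $L^2(\Omega;\R^m)$ the functional $\cE^1(z)=\frac1q\int_\Omega|\nabla z|^q\dd x$ if $z\in W^{1,q}(\Omega;Z)$, and $\cE^1(z)=+\infty$ otherwise.

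\begin{theorem}[Gradient models]\label{th:grad}
Let $p\ge4$, let $Z$ be convex, and let $z_0\in W^{1,q}(\Omega;Z)$. Assume \eqref{W1}--\eqref{W2}, \eqref{F} and \eqref{G1}--\eqref{G2} with $a=p/2$. Then, for a dense $G_\delta$ set of $\ell\in C^0([0,T];X^*)$, the system formed by \eqref{min} and
\begin{equation}\label{gradflow}
\dot z+\partial\cE^1(z)\ni G(\nabla\phi,z),\qquad z(0)=z_0,
\end{equation}
has exactly one solution $(z,\phi)\in H^1(0,T;L^2(\Omega;\R^m))\times L^\infty(0,T;X)$.
\end{theorem}

For $G=-\rD_zW$ this is the system of \cite[Thm.\,5.1]{MRS13} with $\psi(v)=\frac12|v|^2$. An admissible density is $W=\kappa w(F)+|Fz|^2+\tilde w(z)+h(\det F)$, with $\tilde w\in C^2$ and $h\ge0$ convex and lower semicontinuous; compare the model for magnetization in \cite[Ex.\,5.2]{MRS13}.

\subsection{Smooth loadings and flow rules of critical growth}
We now replace \eqref{G1}--\eqref{G2} by the weaker condition
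\begin{equation}\tag{$\mathrm G_*$}\label{Gstar}
|G(F,z)|\le C[F]^p,\qquad\big(G(F,z)-G(A,z')\big)\cdot(z-z')\le C[A]^p|z-z'|^2+C\varrho(F,A).
\end{equation}
The scheme \eqref{scheme} is still well defined. We fix a traction $g\in C^0([0,T];L^1(\partial\Omega;\R^d))$ and an integer $\nu\ge0$. We set $Y=C^\nu(\overline\Omega;\R^d)$ and consider the loadings
\[
\langle\ell_f(t),\phi\rangle=\int_\Omega f(t)\cdot\phi\dd x+\int_{\partial\Omega}g(t)\cdot\phi\dd S,\qquad f\in C^0([0,T];Y).
\]

\begin{theorem}[Existence for generic smooth forces]\label{th:smooth}
Assume \eqref{W1}--\eqref{W2} with $W_0\equiv0$ and $a=0$. Let $G$ be continuous and satisfy \eqref{Gstar} and \eqref{G3}, and let $\cF=\{\phi\in X:\phi=\phi_{\rm Dir}\text{ on }\Gamma_{\rm Dir}\}$ with $\phi_{\rm Dir}\in X$.
\begin{enumerate}[\rm(1)]
\item For every $f$ and every sequence $\tau_n\downarrow0$, $(z_{\tau_n})$ is relatively compact in $C^0([0,T];L^1(\Omega;Z))$.
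\item For all $f$ in a dense $G_\delta$ subset of $C^0([0,T];Y)$, every sequence $(z_{\tau_n},\phi_{\tau_n})$ with $\tau_n\downarrow0$ has a subsequence converging in $\cY$ to a solution $(z,\phi)$. Moreover, $\phi(t)$ is the only minimizer in \eqref{min} for a.a.\ $t$.
\end{enumerate}
\end{theorem}

\section{Application: viscoplasticity at finite strain}\label{s:appl}

\subsection{Problem set-up and results}
Let $d=3$, $p>4$ and $z=P\in\SL(3)$. We write $F_e=FP^{-1}$ and $C_e=F_e^TF_e$.

\head{Energy.} We take $W(F,P)=W_{\rm el}(F_e)+W_{\rm eq}(F)$ with
\[
W_{\rm el}(F_e)=\alpha\,w(F_e)+\beta|F_e|^2+\gamma|\cof F_e|^2+h(\det F_e),\qquad\alpha,\beta,\gamma\ge0,
\]
where $h:\R\to[0,+\infty]$ is convex and lower semicontinuous. The term $W_{\rm eq}$ is an optional spring acting in parallel. The volumetric term does not contribute to the deviatoric Mandel stress, which is
\[
S(F,P)=\big(\alpha p(1+|F_e|^2)^{p/2-1}+2\beta\big)\dev C_e-2\gamma\dev\cof C_e .
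\]

\head{Flow rule.} We consider $\dot PP^{-1}=\Theta(S,P)$, where $\Theta$ has trace-free values. The dependence on $P$ can account for kinematic hardening. The associative $J_2$ laws are
\begin{equation}\label{J2}
\Theta(S)=\vartheta(|S|)\,S/|S|,\qquad\vartheta\ge0\text{ locally Lipschitz and nondecreasing},\quad\vartheta(0)=0.
\end{equation}
We distinguish three cases. The Lipschitz constants below may depend on a bound for $|P|$ and $|P'|$.
\begin{enumerate}[(a)]
\item \emph{Saturating flow.} Here $\alpha>0$, $W_{\rm eq}=0$, and $h=+\infty$ outside $(0,J_*]$ for some $J_*<\infty$. The map $\Theta$ is bounded, and
\[
|\Theta(S,P)-\Theta(S',P')|\le C\frac{|S-S'|}{1+|S'|}+C|P-P'|.
\]
Examples are the Bodner--Partom law $\vartheta(s)=v_*\exp(-(s_0/s)^{2n})$ \cite{BoP}, and the Perzyna or Norton laws capped at any rate $v_*$, that is, $\vartheta(s)=\min\{\eta^{-1}(s-\sigma_Y)_+^n,v_*\}$ with $n\ge1$.
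\item \emph{Finite extensibility.} Here $\alpha=\gamma=0$, and $h$ is the indicator function of $\{1\}$. The parallel spring is of Gent type: $W_{\rm eq}(F)=-\mu\log(1-|F|^2/L^2)$ for $|F|<L$ and $+\infty$ otherwise, with $\mu>0$. The flow rule is any law \eqref{J2}.
\item \emph{Linear overstress.} Here $\alpha>0$, $W_{\rm eq}=0$, and $h\in C^2(\R)$ satisfies $|h'(J)|\le C(1+|J|)^{p/3-1}$. We assume
\[
|\Theta(S,P)-\Theta(S',P')|\le C|S-S'|+C(1+|S'|)|P-P'|,
\]
and that the material locks at large plastic strain: $\Theta(S,P)=0$ for $|P|\ge R_*$. An example is the uncapped Perzyna law, or its analogue for finitely many slip systems, multiplied by a Lipschitz cut-off in $P$.
\end{enumerate}

\begin{theorem}\label{th:plast}
Let $P_0\in L^\infty(\Omega;\SL(3))$, and let $\cF$ satisfy \eqref{F} with the function $W_0$ specified below. In cases {\rm(a)} and {\rm(b)} the conclusions of Theorem \ref{th:main} hold. In case {\rm(c)}, with Dirichlet conditions, those of Theorem \ref{th:smooth} hold.
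\end{theorem}

\subsection{Proof of Theorem \ref{th:plast}}
We take $a=0$, $G=\Theta(S(F,P),P)P$ and $Z=\{P\in\SL(3):|P|\le R\}$, with $R$ chosen below. The set $Z_0$ is defined in the same way with radius $\|P_0\|_\infty$. Since $\Theta$ is trace-free, the flow preserves $\SL(3)$.

\head{The energy.} On $Z$ we have $\det F_e=\det F$ and $\cof F_e=(\cof F)P^T$. The Hessians of $w(F)$ and of $w(FP^{-1})$ are both comparable to $[F]^{p-2}$ times the identity. Hence, if $\alpha>0$, then $\alpha w(FP^{-1})-\kappa w(F)$ is convex and bounded below for small $\kappa$. This gives \eqref{W1} with $W_0=h(\det F)$ in case (a), and with $W_0=0$ in case (c).

In case (b), $W_{\rm eq}$ is uniformly convex on its bounded domain. So we can take $W_0=W_{\rm eq}-\kappa w+h(\det F)$ and $W_1=\beta|F_e|^2$, up to additive constants. In all cases \eqref{W2} follows from $|\rD^kw(F)|\le C[F]^{p-k}$ for $k\le3$, since the other terms that depend on $P$ are polynomials in $F$ of degree at most $4<p$. In the same way,
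\begin{equation}\label{Slip}
|S(F,P)-S(A,P')|\le C(1+|F|+|A|)^{p-1}|F-A|+C[A]^p|P-P'|.
\end{equation}

\head{Case (a).} Conditions \eqref{G1} and \eqref{G3} hold with $R=\|P_0\|_\infty\exp(T\sup|\Theta|)$. On $D_W$ the smallest eigenvalue of $C_e$ is at most $J_*^{2/3}$. Hence $|\dev C_e|\ge c|F|^2$ for large $|F|$, and since $p>4$ we get $1+|S(A,P')|\ge c[A]^p$ for $A\in D_W$. We now use \eqref{Slip} if $|F-A|\le[A]$, and the boundedness of $G$ otherwise. This gives
\[
|G(F,P)-G(A,P')|\le C|F-A|/[A]+C|P-P'|.
\]
Since $|F-A|^2/[A]^2\le[A]^{-p}\varrho(F,A)$, condition \eqref{G2} follows.

\head{Case (b).} The set $D_W$ is bounded and $G$ is locally Lipschitz, which gives \eqref{G1}--\eqref{G2}. Along the flow, $\frac{\mathrm d}{\mathrm dt}|P|^2$ is a nonnegative multiple of
\[
(\dev C_e)P:P=|F|^2-\tfrac13|F_e|^2|P|^2\le L^2-|P|^2,
\]
where we used that $\det F_e=1$ implies $|F_e|^2\ge3$. So \eqref{G3} holds with $R=\max\{L,\|P_0\|_\infty\}$.

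\head{Case (c).} Condition \eqref{G3} holds with $R=\max\{R_*,\|P_0\|_\infty\}$. The map $G$ satisfies the bound \eqref{Slip} as well. By Young's inequality, \eqref{rho} and the boundedness of $Z$,
\[
(1+|F|+|A|)^{p-1}|F-A||P-P'|\le\varrho(F,A)+(1+|F|+|A|)^p|P-P'|^2\le C\varrho(F,A)+C[A]^p|P-P'|^2 .
\]
This proves \eqref{Gstar}. \QED

\section{Proofs}\label{s:proofs}

\head{Plan of the proofs.} In Section \ref{ss:comp} we prove a comparison inequality for the elastic energy. In Section \ref{ss:frozen} we construct, near any loading, one whose solution has a piecewise constant deformation. In Section \ref{ss:stab} we show that the problem is well posed for this loading. Theorems \ref{th:main} and \ref{th:grad} follow in Section \ref{ss:baire}. Sections \ref{ss:cpt} and \ref{ss:dither} prove Theorem \ref{th:smooth}.

\subsection{A comparison inequality}\label{ss:comp}
By \eqref{W1} and \eqref{F}, whenever $\|\ell\|_*\le R$ we have
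\begin{equation}\label{coerc}
\|\phi\|^p+\int_\Omega W_0(\nabla\phi)\dd x\le C_R\big(1+\Delta(\ell,\phi,z)\big).
\end{equation}

\begin{lemma}\label{l:comp}
Let $O$ be a bounded Lipschitz domain, and let $\phi_n\weakto\phi$ in $W^{1,p}(O;\R^d)$ with $\sup_n\int_OW_0(\nabla\phi_n)\dd x<\infty$. Set $F_n=\nabla\phi_n$ and $F=\nabla\phi$. Then $W_0(F)\in L^1(O)$, and for all measurable $z_n,\zeta:O\to Z$ we have, as $n\to\infty$,
\[
\int_O\big(W(F_n,z_n)-W(F,z_n)\big)\dd x\ge c\int_O\varrho(F_n,F)\dd x-C\int_O[F]^{p-2a}|z_n-\zeta|^2\dd x-o(1).
\]
The constants $c,C$ depend only on $W$.
\end{lemma}

\PROOF By the weak continuity of minors \cite{Ball}, $\bM_sF_n\weakto\bM_sF$ in $L^{p/s}$. Hence $\int_OW_0(F)\le\liminf_n\int_OW_0(F_n)$. By \eqref{wconv} and the convexity of $\mathbb W_1$, the remaining part of the integrand is at least
\begin{multline*}
\kappa c_p\varrho(F_n,F)+\kappa\rD w(F):(F_n-F)+\Xi(F,\zeta)\cdot(\bM F_n-\bM F)-\mathsf R_n,\\
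\mathsf R_n=\big|(\Xi(F,z_n)-\Xi(F,\zeta))\cdot(\bM F_n-\bM F)\big|.
\end{multline*}
The second and third terms have integrals tending to zero, because $\rD w(F)\in L^{p/(p-1)}$ and $\Xi_s(F,\zeta)\in L^{p/(p-s)}$.

It remains to estimate $\mathsf R_n$. Let $K\ge1$. Where $|F_n-F|>K[F]$, the first bound in \eqref{W2} gives
\[
\mathsf R_n\le C\sum_s[F]^{p-s}|F_n-F|^s\le CK^{d-p}\varrho(F_n,F).
\]
We fix $K$ so large that $CK^{d-p}\le\kappa c_p/2$. Where $|F_n-F|\le K[F]$, the second bound in \eqref{W2} gives
\[
\mathsf R_n\le C[F]^{p-1-a}|F_n-F||z_n-\zeta|\le\tfrac12\kappa c_p\varrho(F_n,F)+C[F]^{p-2a}|z_n-\zeta|^2 .
\]
The assertion follows. \QED

We set $\cJ(\phi)=\int_\Omega w(\nabla\phi)\dd x$.

\begin{corollary}\label{cor:min}
\begin{enumerate}[\rm(1)]
\item For $0\le\eps\le\kappa/2$, $\|\ell\|_*\le R$ and $z\in L^1(\Omega;Z)$, the functional $\cI(\ell,\cdot,z)-\eps\cJ$ attains its minimum on $\cF$. All minimizers satisfy $\|\phi\|\le C_R$.
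\item Let $\ell_n\to\ell$ in $X^*$, $z_n\to z$ in $L^1(\Omega;Z)$ and $\Delta(\ell_n,\phi_n,z_n)\to0$. Then a subsequence of $(\phi_n)$ converges strongly in $X$ to an element of $M(\ell,z)$.
\end{enumerate}
\end{corollary}

\PROOF (1) The density $W-\eps w$ satisfies \eqref{W1} with $\kappa-\eps\ge\kappa/2$. Lemma \ref{l:comp} with $z_n=\zeta=z$ gives weak lower semicontinuity, and the direct method applies.

(2) By \eqref{coerc} we may assume $\phi_n\weakto\phi\in\cF$. Lemma \ref{l:comp} with $\zeta=z$ and dominated convergence give, for every $\tilde\phi\in\cF$ of finite energy,
\[
\cI(\ell_n,\phi,z_n)+c\int_\Omega\varrho(\nabla\phi_n,\nabla\phi)\dd x\le\cI(\ell_n,\phi_n,z_n)+o(1)\le\cI(\ell_n,\tilde\phi,z_n)+o(1).
\]
The choice $\tilde\phi=\phi$ yields strong convergence. Passing to the limit for general $\tilde\phi$ yields $\phi\in M(\ell,z)$. \QED

\subsection{Solutions with piecewise constant deformation}\label{ss:frozen}
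Fix $\ell\in C^0([0,T];X^*)$, $0<\eps\le\min\{1,\kappa/2\}$ and $\tau=T/N$. In this subsection and the next, constants are independent of $\eps$ and $\tau$ unless marked by a subscript.

We run the scheme \eqref{scheme} with a slightly softened energy. Let $\bar z(0)=z_0$. Given $z^k=\bar z(t_k)$, choose
\begin{equation}\label{soft}
\phi^k\in\Argmin_\cF\big(\cI(\ell(t_k),\cdot,z^k)-\eps\cJ\big),\qquad A^k=\nabla\phi^k,
\end{equation}
and solve $\dot{\bar z}=G(A^k,\bar z)$ on $[t_k,t_{k+1}]$. Then $\|\phi^k\|\le C$, and by \eqref{G1}
\begin{equation}\label{step}
|\bar z(t)-z^k|\le C\tau[A^k]^a\quad\text{a.e. in }\Omega,\text{ for }t\in[t_k,t_{k+1}].
\end{equation}
For $t\in[t_k,t_{k+1})$ we set $\bar\phi(t)=\phi^k$ and define the \emph{compensated loading}
\[
\langle\bar\ell(t),v\rangle=\langle\ell(t_k),v\rangle+\int_\Omega\Big(\eps\rD w(A^k)+\rD_FW_1(A^k,\bar z(t))-\rD_FW_1(A^k,z^k)\Big):\nabla v\dd x .
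\]
The singular part $W_0$ does not appear here. By \eqref{DF} and \eqref{step}, $\bar\ell$ is continuous on each $[t_k,t_{k+1})$ with values in $X^*$, and
\begin{equation}\label{close}
\|\bar\ell(t)-\ell(t_k)\|_*\le C(\eps+\tau).
\end{equation}

\begin{lemma}[Quadratic margin]\label{l:margin}
There are $c_0,c_1>0$ such that, if $\tau\le c_1\eps$, then for all $t\in[t_k,t_{k+1})$ and $\phi\in\cF$
\begin{equation}\label{margin}
\cI(\bar\ell(t),\phi,\bar z(t))-\cI(\bar\ell(t),\phi^k,\bar z(t))\ge c_0\eps\int_\Omega\varrho(\nabla\phi,A^k)\dd x .
\end{equation}
In particular, $(\bar z,\bar\phi)$ is a solution for the loading $\bar\ell$.
\end{lemma}

\PROOF For a differentiable function $u$ we write $u(F|A)=u(F)-u(A)-\rD u(A):(F-A)$. Let $U=W_1(\cdot,\bar z(t))-W_1(\cdot,z^k)$, $F=\nabla\phi$, and let $\cI^\eps$ be the functional in \eqref{soft}. By the definition of $\bar\ell$, the left-hand side of \eqref{margin} equals
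\[
\big(\cI^\eps(\phi)-\cI^\eps(\phi^k)\big)+\eps\int_\Omega w(F|A^k)\dd x+\int_\Omega U(F|A^k)\dd x .
\]
The first term is nonnegative, and $w(F|A^k)\ge c_p\varrho(F,A^k)$. By Taylor's formula, the last bound in \eqref{W2}, \eqref{step} and $a\le p-2$,
\[
|U(F|A^k)|\le C(1+|F|+|A^k|)^{p-2-a}\,\tau[A^k]^a\,|F-A^k|^2\le C\tau\varrho(F,A^k).
\]
Hence \eqref{margin} holds with $c_0=c_p/2$ if $\tau/\eps$ is small. \QED

\subsection{Stability}\label{ss:stab}

\begin{proposition}\label{p:stab}
There is $c_2\in(0,c_1]$ such that, if $\tau\le c_2\eps$, then every sequence with $\Err_{\bar\ell}(z_n,\phi_n)\to0$ converges to $(\bar z,\bar\phi)$ in $\cY$.
\end{proposition}

\PROOF It suffices to treat a subsequence, so we assume $\sum_n\Err_{\bar\ell}(z_n,\phi_n)<\infty$. Set
\[
F_n=\nabla\phi_n,\qquad r_n=\dot z_n-G(F_n,z_n),\qquad y_n=z_n-\bar z,\qquad\Delta_n(t)=\Delta(\bar\ell(t),\phi_n(t),z_n(t)).
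\]
Then $\Delta_n(t)\to0$ for a.a.\ $t$, and $t\mapsto\sup_n\|\phi_n(t)\|^p$ is integrable by \eqref{coerc}.

We argue by induction on $k$. Suppose that $y_n(t_k)\to0$ in $L^1(\Omega)$, which is true for $k=0$. Put
\[
A=A^k,\qquad\omega=[A]^{p-2a}\in L^1(\Omega),\qquad e_n=|y_n(t_k)|+\int_0^T|r_n|\dd t,
\]
so that $e_n\to0$ in $L^1(\Omega)$. The weight $\omega$ does not depend on time. For $t\in[t_k,t_{k+1}]$ let
\[
\mathsf d(t)=\limsup_{n\to\infty}\int_\Omega\omega|y_n(t)|^2\dd x,\qquad\mathsf r(t)=\limsup_{n\to\infty}\int_\Omega\varrho(F_n(t),A)\dd x .
\]

\head{Step 1: the flow rule.} For a.a.\ $x$, condition \eqref{G2} gives
\[
\partial_t|y_n|^2\le C|y_n|^2+C\omega^{-1}\varrho(F_n,A)+C|r_n|.
\]
By Gronwall's lemma and the boundedness of $Z$,
\begin{equation}\label{ptw}
|y_n(t)|^2\le C\min\{1,e_n\}+C\omega^{-1}\int_{t_k}^t\varrho(F_n(s),A)\dd s .
\end{equation}
We multiply by $\omega$ and integrate over $\Omega$. Dominated convergence and the reverse Fatou lemma yield
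\begin{equation}\label{dr}
\mathsf d(t)\le C\int_{t_k}^t\mathsf r(s)\dd s .
\end{equation}

\head{Step 2: minimality.} Fix $t\in(t_k,t_{k+1})$ with $\Delta_n(t)\to0$, and omit it from the notation. Choose a subsequence along which $\mathsf r$ is attained as a limit and $\phi_n\weakto\phi\in\cF$. Set $F=\nabla\phi$ and $\tilde\omega=(1+|F|+|A|)^{p-2a}$. Lemma \ref{l:comp} with $\zeta=\bar z$ gives
\[
\cI(\bar\ell,\phi_n,z_n)-\cI(\bar\ell,\phi,z_n)\ge c\int_\Omega\varrho(F_n,F)\dd x-C\int_\Omega\tilde\omega|y_n|^2\dd x-o(1).
\]
Next we apply \eqref{margin} to the weak limit $\phi$, and replace $\bar z$ by $z_n$. By \eqref{mixed}, this changes the integrand by at most $C\varrho(F,A)^{1/2}\tilde\omega^{1/2}|y_n|$. Hence
\[
\cI(\bar\ell,\phi,z_n)-\cI(\bar\ell,\phi^k,z_n)\ge\frac{c_0\eps}2\int_\Omega\varrho(F,A)\dd x-\frac C\eps\int_\Omega\tilde\omega|y_n|^2\dd x .
\]
The sum of the two left-hand sides is at most $\Delta_n$. Therefore
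\begin{equation}\label{key}
\limsup_n\int_\Omega\varrho(F_n,F)\dd x+\eps\int_\Omega\varrho(F,A)\dd x\le\frac{C_1}\eps\limsup_n\int_\Omega\tilde\omega|y_n|^2\dd x .
\end{equation}

\head{Step 3: change of weight.} For $K\ge2$ let $B=\{|F|>K[A]\}$. Outside $B$ we have $\tilde\omega\le C_K\omega$. On $B$, \eqref{rho} gives $\tilde\omega\le9K^{-2a}\varrho(F,A)$. We claim that we can achieve
\begin{equation}\label{absorb}
\frac{C_1}\eps\limsup_n\int_B\tilde\omega|y_n|^2\dd x\le\frac\eps2\int_\Omega\varrho(F,A)\dd x .
\end{equation}
If $a>0$, it is enough to choose $K=K(\eps)$ large, since $|y_n|\le\diam Z$.

If $a=0$, we take $K=2$. Now $G$ is bounded, so $|y_n|\le\min\{e_n,\diam Z\}+C\tau$. The function $\varrho(F,A)\in L^1(\Omega)$ does not depend on $n$. By dominated convergence, the left-hand side of \eqref{absorb} is thus at most $C\eps^{-1}\tau^2\int_\Omega\varrho(F,A)\dd x$. This gives \eqref{absorb} for $\tau\le c_2\eps$, with $c_2$ small.

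Combining \eqref{key}, \eqref{absorb} and \eqref{rho}, we obtain $\mathsf r(t)\le C_\eps\mathsf d(t)$ for a.a.\ $t\in(t_k,t_{k+1})$.

\head{Step 4: conclusion.} The function $\mathsf d$ is bounded. By \eqref{dr}, Step 3 and Gronwall's lemma, $\mathsf d=0$, and $\mathsf r=0$ a.e. By dominated convergence and \eqref{F}, $\phi_n\to\phi^k$ in $L^p(t_k,t_{k+1};X)$. Then \eqref{ptw} shows that $y_n\to0$ in $C^0([t_k,t_{k+1}];L^2(\Omega))$. This closes the induction. \QED

\subsection{Proof of Theorems \ref{th:main} and \ref{th:grad}}\label{ss:baire}
For $\ell\in L^\infty(0,T;X^*)$ we define
\[
\mathsf D(\ell)=\lim_{\delta\downarrow0}\diam_\cY\{(z,\phi):\Err_\ell(z,\phi)\le\delta\}\in[0,+\infty].
\]

\head{Step 1: upper semicontinuity.} Let $\ell,\ell'$ be bounded by $R$ in $L^\infty(0,T;X^*)$. At a fixed time, and for $\phi_*\in M(\ell,z)$, we have
\[
\Delta(\ell,\phi,z)\le\Delta(\ell',\phi,z)+\|\ell-\ell'\|_*\big(\|\phi\|+\|\phi_*\|\big).
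\]
Together with \eqref{coerc} this gives
\begin{equation}\label{err}
\Err_\ell\le C_R\big(\Err_{\ell'}+\|\ell-\ell'\|_{L^1(0,T;X^*)}\big).
\end{equation}
Hence $\limsup_n\mathsf D(\ell_n)\le\mathsf D(\ell)$ whenever $(\ell_n)$ is bounded in $L^\infty(0,T;X^*)$ and converges to $\ell$ in $L^1(0,T;X^*)$. In particular, $\mathcal U_\eta=\{\ell\in C^0([0,T];X^*):\mathsf D(\ell)<\eta\}$ is open for each $\eta>0$.

\head{Step 2: density.} Let $\ell$ be continuous. By \eqref{close}, choosing first $\eps$ and then $\tau\le c_2\eps$ small, we can make $\sup_t\|\bar\ell(t)-\ell(t)\|_*$ as small as we like. By Proposition \ref{p:stab}, $\mathsf D(\bar\ell)=0$.

To remove the jumps of $\bar\ell$, let $\chi_i:[0,T]\to[0,1]$ be continuous, vanish near the nodes, and tend to $1$ a.e. The loadings $\ell_i=\ell+\chi_i(\bar\ell-\ell)$ are continuous, and they are at least as close to $\ell$ as $\bar\ell$ is. They converge to $\bar\ell$ in the sense of Step 1, so $\ell_i\in\mathcal U_\eta$ for large $i$. Thus $\mathcal U_\eta$ is dense. By Baire's theorem, $\bigcap_{i\in\N}\mathcal U_{1/i}=\{\mathsf D=0\}$ is a dense $G_\delta$ set.

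\head{Step 3: consistency of the scheme.} Let $\ell$ be continuous and $t\in[t_k,t_{k+1})$. We compare $\phi^k$ from \eqref{scheme} with some $\phi_*\in M(\ell(t),z_\tau(t))$. Estimate \eqref{step} also holds for $z_\tau$. So the minimality of $\phi^k$ and \eqref{mixed} give
\[
\Delta(\ell(t),\phi^k,z_\tau(t))\le C\|\ell(t)-\ell(t_k)\|_*+C\tau\int_\Omega(1+|\nabla\phi^k|+|\nabla\phi_*|)^p\dd x .
\]
Hence $\Err_\ell(z_\tau,\phi_\tau)\to0$ as $\tau\downarrow0$.

\head{Step 4: well-posedness.} Let $\ell$ be continuous with $\mathsf D(\ell)=0$. Sequences with $\Err_\ell(z_n,\phi_n)\to0$ exist by Step 3. They are Cauchy sequences in $\cY$, and they all have the same limit $(z,\phi)$. Along a subsequence, $\phi_n(t)\to\phi(t)$ and $\Delta(\ell(t),\phi_n(t),z_n(t))\to0$ for a.a.\ $t$. So \eqref{min} holds by Corollary \ref{cor:min}(2), and in particular $\nabla\phi\in D_W$ a.e. By \eqref{G1} and Vitali's theorem, $G(\nabla\phi_n,z_n)\to G(\nabla\phi,z)$ in $L^1$. This gives \eqref{flow} and $z(0)=z_0$.

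Any solution, regarded as a constant sequence, coincides with $(z,\phi)$. So the problem is well posed. Conversely, well-posedness implies $\mathsf D(\ell)=0$. Finally, assertion (1) follows from \eqref{err}, and assertion (2) from Step 3. This proves Theorem \ref{th:main}. \QED

\head{Proof of Theorem \ref{th:grad}.} We write $H=L^2(\Omega;\R^m)$ and use the following facts from \cite[Chap.\,III]{Bre}. For $b\in L^2(0,T;H)$, the problem $\dot z+\partial\cE^1(z)\ni b$, $z(0)=z_0$, has a unique solution. It is bounded in $H^1(0,T;H)\cap L^\infty(0,T;W^{1,q})$ in terms of $\|b\|_{L^2(0,T;H)}$ and $\cE^1(z_0)$. It also depends continuously on $(z_0,b)\in H\times L^1(0,T;H)$ in the norm of $C^0([0,T];H)$. Since $q>d$, the former space embeds compactly into $C^0([0,T]\times\overline\Omega)$.

We now consider pairs with $z\in H^1(0,T;H)$. In $\Err_\ell$ we replace the second term by the infimum of $\|r\|_{L^2(0,T;H)}$ over all $r$ with $\dot z+\partial\cE^1(z)\ni G(\nabla\phi,z)+r$. The proof of Theorem \ref{th:main} needs three changes.

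First, the problem with frozen deformation is solved by Schauder's theorem, using $\|G(A^k,\cdot)\|_H\le C$. By the above bounds, $|\bar z(t)-z^k|\le\mu(\tau)$, where $\mu(\tau)\to0$ independently of $\eps$. This replaces \eqref{step}, also in Step 3 above. Estimate \eqref{close} and Lemma \ref{l:margin} then hold with $\mu(\tau)$ in place of $\tau$.

Second, in Proposition \ref{p:stab} we now have $\omega\equiv1$. We test the difference of the two inclusions with $y_n$, and use \eqref{G2} and the monotonicity of $\partial\cE^1$. This gives \eqref{ptw} integrated over $\Omega$, with a first term that tends to zero, and hence \eqref{dr}. For $a>0$, Steps 2 and 3 of that proof do not use the flow rule.

Third, in Step 4 above we have $G(\nabla\phi_n,z_n)\to G(\nabla\phi,z)$ in $L^2(0,T;H)$. So \eqref{gradflow} follows by continuous dependence. \QED

\subsection{Compactness for flow rules of critical growth}\label{ss:cpt}
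From now on we work under the assumptions of Theorem \ref{th:smooth}. We fix $R$ and consider body forces with $\|f\|_{L^\infty}\le R$. Constants may depend on $R$.

Let $\phi\in M(\ell_f(t),z')$ for some $z'\in L^1(\Omega;Z)$. The growth of $W$ and the inequalities of Poincar\'e and Young show that
\[
\int_O[\nabla\phi]^p\dd x\le C\int_O[\nabla\phi+\nabla v]^p\dd x\qquad\text{for all open $O\subset\Omega$ and $v\in W^{1,p}_0(O;\R^d)$}.
\]
Thus $\phi$ is a quasi-minimum. By the higher integrability theorem of Giaquinta and Giusti \cite[Thm.\,6.7]{Giu}, there is $\sigma\in(0,1)$, independent of $t$, $z'$ and $\phi$, such that
\begin{equation}\label{gehring}
\int_{\Omega'}[\nabla\phi]^{p/\sigma}\dd x\le C(\Omega')\qquad\text{for every compact }\Omega'\subset\Omega .
\end{equation}

Let $\Pi_j$ denote averaging over the dyadic cubes of side $2^{-j}$, $j\ge0$. For such a cube $Q\subset\Omega$, for $F=\nabla\phi$, $z\in L^1(\Omega;Z)$ and $k\in\N$, we set
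\begin{gather*}
\delta_Q=\frac1{|Q|^2}\int_Q\int_Q|z(x)-z(y)|^2\dd x\dd y,\qquad\Lambda_Q=\frac1{|Q|}\int_Q[F]^{p/\sigma}\dd x,\\
\Theta_Q=\frac2{|Q|^2}\int_Q\int_Q(z(x)-z(y))\cdot\big(G(F(x),z(x))-G(F(y),z(y))\big)\dd x\dd y,\\
\mathsf f_Q^k=\frac1{|Q|}\int_Q\big(|\Pi_{j+k}F-\Pi_jF|^2+|z-z'|^2\big)\dd x .
\end{gather*}
By \eqref{Gstar} we always have $|\Theta_Q|\le C\Lambda_Q^\sigma$.

\begin{lemma}[Estimate on flat cubes]\label{l:cell}
There is $C_*$ with the following property. For all $L,\eta>0$ there exists $k\in\N$ such that $\Lambda_Q\le L$ and $\mathsf f^k_Q\le1/k$ imply $\Theta_Q\le C_*\Lambda_Q\delta_Q+\eta$.
\end{lemma}

\PROOF Suppose that for some $L$ and $\eta$ the implication fails for every $k$. We rescale the offending cubes to $Q=(0,1)^d$. This gives $\phi_k$, $z_k$, $z_k'$, with $F_k=\nabla\phi_k$ bounded in $L^{p/\sigma}(Q)$ and $z_k-z_k'\to0$ in $L^2(Q)$, such that
\begin{equation}\label{locmin}
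\int_QW(F_k,z_k')\dd x\le\int_QW(F_k+\nabla v,z_k')\dd x+R\int_Q|v|\dd x\qquad\text{for all }v\in W_0^{1,p}(Q;\R^d).
\end{equation}
We may assume that the means $A_k$ of $F_k$ converge to some $A$, and that $\delta_Q(z_k)\to\delta$. Since $\Pi_kF_k-A_k\to0$ in $L^2$, we have $F_k\weakto A$. After subtracting constants, $u_k=\phi_k-Ax\to0$ in $L^p$.

Take $v=-\chi u_k$ in \eqref{locmin}, where $\chi\in C_c^\infty(Q;[0,1])$. Then
\[
\limsup_k\int_Q\big(W(F_k,z_k')-W(A,z_k')\big)\dd x\le C\limsup_k\int_{\{\chi\ne1\}}\big([A]^p+[F_k]^p\big)\dd x .
\]
The functions $[F_k]^p$ are equi-integrable, so a suitable $\chi$ makes the right-hand side arbitrarily small. Hence the left-hand side is nonpositive.

Choose constants $\zeta_k\in Z$ with $\int_Q|z_k-\zeta_k|^2\dd x\le\delta_Q(z_k)$. We may assume $\zeta_k\to\zeta\in Z$. Lemma \ref{l:comp}, applied to $z_k'$ and $\zeta$, gives
\[
\limsup_k\int_Q\varrho(F_k,A)\dd x\le C[A]^p\delta .
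\]
On the other hand, \eqref{Gstar}, \eqref{rho} and the boundedness of $Z$ give
\[
\Theta_Q\le C\int_Q\varrho(F_k,A)\dd x+C[A]^p\delta_Q(z_k).
\]
Hence $\limsup_k\Theta_Q\le C_*[A]^p\delta$, with $C_*$ independent of $L$ and $\eta$. Since $[A_k]^p\le\Lambda_Q$, this contradicts $\Theta_Q>C_*\Lambda_Q\delta_Q+\eta$. \QED

\begin{proposition}\label{p:cpt}
Let $(z_n,\phi_n)$ be solutions of \eqref{scheme} with time steps $\tau_n\to0$ and body forces $\|f_n\|_{L^\infty}\le R$. Then $(z_n)$ is relatively compact in $C^0([0,T];L^1(\Omega;Z))$.
\end{proposition}

\PROOF By \eqref{Gstar} and \eqref{coerc}, $\|\dot z_n(t)\|_{L^1}\le C$. Let $\Omega'\subset\Omega$ be a finite union of closed dyadic cubes. For $j$ so large that the cubes $Q$ of side $2^{-j}$ tile $\Omega'$, set
\[
\mathsf O_j(z)=\sum_{Q\subset\Omega'}|Q|\,\delta_Q(z)=2\|z-\Pi_jz\|^2_{L^2(\Omega')}.
\]
This quantity is nonincreasing in $j$. By the Arzel\`a--Ascoli theorem and the boundedness of $Z$, it suffices to show that, for every such $\Omega'$,
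\[
\mathsf O_\infty:=\lim_{j\to\infty}\limsup_{n\to\infty}\sup_t\mathsf O_j(z_n(t))=0 .
\]

Fix $K,L,\eta>0$, and take $k$ from Lemma \ref{l:cell}. We evaluate the above quantities at $\phi=\phi_n(t)$ and $z=z_n(t)$, with $z'$ the value of $z_n$ at the preceding node. Then $\frac{\mathrm d}{\mathrm dt}\delta_Q=\Theta_Q$. If $\Lambda_Q>L$, we have $\Theta_Q\le CL^{\sigma-1}\Lambda_Q$. If $\Lambda_Q\le L$ and $\mathsf f_Q^k>1/k$, we have $\Theta_Q\le CL^\sigma k\,\mathsf f^k_Q$. In the remaining case the lemma applies. So, for a.a.\ $t$,
\[
\frac{\mathrm d}{\mathrm dt}\delta_Q\le C_*\Lambda_Q\delta_Q+\eta+CL^{\sigma-1}\Lambda_Q+CL^\sigma k\,\mathsf f_Q^k .
\]
By \eqref{gehring}, the cubes with $\int_0^T\Lambda_Q\dd t>K$ have total volume at most $C/K$. On each of the other cubes we apply Gronwall's lemma. Summing, and using $\|z-z'\|_{L^2}^2\le C\tau_n$, we find
\[
\sup_t\mathsf O_j(z_n(t))\le\frac CK+Ce^{C_*K}\Big(\mathsf O_j(z_0)+\eta+L^{\sigma-1}+L^\sigma k\,(\tau_n+b_{n,j})\Big),
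\]
where $b_{n,j}=\int_0^T\|(\Pi_{j+k}-\Pi_j)\nabla\phi_n\|^2_{L^2(\Omega')}\dd t$.

By orthogonality, $\sum_{i\ge0}b_{n,j_0+ik}\le C$. So for every $n$, $j_0$ and $N$ there is some $j\in[j_0,j_0+Nk]$ with $b_{n,j}\le C/N$. Since $\mathsf O_{j_0+Nk}\le\mathsf O_j\le\mathsf O_{j_0}$, we conclude that
\[
\mathsf O_\infty\le\frac CK+Ce^{C_*K}\Big(\mathsf O_{j_0}(z_0)+\eta+L^{\sigma-1}+L^\sigma k/N\Big).
\]
We let first $N,j_0\to\infty$, then $\eta\downarrow0$ and $L\to\infty$, and finally $K\to\infty$. \QED

\subsection{Proof of Theorem \ref{th:smooth}}\label{ss:dither}
Part (1) is contained in Proposition \ref{p:cpt}. For part (2) we use small, fast oscillations of the force in place of a chain rule.

\head{Step 1: the exceptional forces.} For $R\in\N$, let $\cK_R$ be the set of all limits of sequences as in Proposition \ref{p:cpt}. By that proposition and a diagonal argument, $\cK_R$ is compact. By Corollary \ref{cor:min}(2), the function $\mathsf m(\ell,z)=\diam_XM(\ell,z)$ is upper semicontinuous on $X^*\times L^1(\Omega;Z)$. For $\eta>0$ let
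\[
\mathcal N_{R,\eta}=\Big\{f\in C^0([0,T];Y):\ \big|\{t:\mathsf m(\ell_f(t),z(t))\ge\eta\}\big|\ge\eta\ \text{ for some }z\in\cK_R\Big\}.
\]
This set is closed, by the compactness of $\cK_R$ and the reverse Fatou lemma.

\head{Step 2: $\mathcal N_{R,\eta}$ has empty interior.} Let $(v_i)$ be unit vectors of $Y$ whose span is dense in $L^2(\Omega;\R^d)$. Let $\mathbb T=(\R/2\pi\mathbb Z)^\N$, with its Haar measure. For $\eps>0$ we define
\[
v(\theta)=\eps\sum_{i\ge1}2^{-i}\sin(\theta_i)\,v_i\in Y,\qquad\theta\in\mathbb T,
\]
and regard $v(\theta)$ as a body force. We claim that, for every $\ell$ and $z$,
\begin{equation}\label{ae}
\mathsf m(\ell+v(\theta),z)=0\qquad\text{for a.a. }\theta\in\mathbb T .
\end{equation}
Indeed, for any $\ell'\in X^*$ the function $s\mapsto\cE(\ell'+sv_i,z)$ is concave, so it is differentiable outside a countable set. At a point of differentiability, all minimizers have the same value of $\int_\Omega v_i\cdot\phi\dd x$. By Fubini's theorem, for a.a.\ $\theta$ this is true for all $i$ at once. This proves \eqref{ae}.

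Now fix $f$, and let $(\lambda_i)$ be rationally independent real numbers. Set $\theta^n(t)=(n\lambda_it)_{i\ge1}\in\mathbb T$ and $f_n(t)=f(t)+v(\theta^n(t))$. Then $f_n$ lies within distance $\eps$ of $f$.

Suppose that $f_n\in\mathcal N_{R,\eta}$ for all $n$, with corresponding curves $z_n\in\cK_R$. Along a subsequence, $z_n\to z$. Testing with the characters of $\mathbb T$, we see that the image of $\mathrm dt$ under $t\mapsto(t,\theta^n(t))$ converges weakly to $\mathrm dt\otimes\mathrm d\theta$. Hence the image of $\mathrm dt$ under $t\mapsto(t,\theta^n(t),z_n(t))$ converges weakly to the image of $\mathrm dt\otimes\mathrm d\theta$ under $(t,\theta)\mapsto(t,\theta,z(t))$.

The set $\{(t,\theta,\zeta):\mathsf m(\ell_f(t)+v(\theta),\zeta)\ge\eta\}$ is closed. It has measure at least $\eta$ for each $n$, while by \eqref{ae} it is a null set for the limit measure. This contradicts the portmanteau theorem. So some $f_n$ lies outside $\mathcal N_{R,\eta}$.

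\head{Step 3: passage to the limit.} By Baire's theorem, the complement of $\bigcup_{R,i\in\N}\mathcal N_{R,1/i}$ is a dense $G_\delta$ set. Let $f$ belong to it, and let $\tau_n\downarrow0$. Along a subsequence, $z_{\tau_n}\to z\in\cK_R$ for some $R$. By the choice of $f$, the set $M(\ell_f(t),z(t))$ consists of a single element $\phi(t)$ for a.a.\ $t$.

At such times, Corollary \ref{cor:min}(2) gives $\phi_{\tau_n}(t)\to\phi(t)$ in $X$. By \eqref{Gstar} and Vitali's theorem, $G(\nabla\phi_{\tau_n}(t),z_{\tau_n}(t))\to G(\nabla\phi(t),z(t))$ in $L^1(\Omega)$. Both sequences are bounded uniformly in $t$. Dominated convergence in time therefore gives $(z_{\tau_n},\phi_{\tau_n})\to(z,\phi)$ in $\cY$, as well as \eqref{flow}. \QED

\end{document}
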